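\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Af}{\mathbf{A}_f}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\title{\textbf{Commensurability and volume from totally geodesic surfaces}}
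\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The lengths of the closed geodesics in an arithmetic hyperbolic 3--manifold determine its commensurability class \cite{CHLR}. McReynolds and Reid \cite{McR} proved a 2--dimensional analogue: two arithmetic hyperbolic 3--manifolds with the same nonempty set of isometry classes of totally geodesic surfaces are commensurable. Their proof reads a number field and a quaternion algebra off the hyperbolic structure of each surface. The direct analogue of a length, however, is an area, and by Gauss--Bonnet this records only the Euler characteristic. This article concerns two questions, the second of which is posed in \cite[\S 8.1]{McR}.

\begin{question}\label{q1}
Do the areas of the totally geodesic surfaces in an arithmetic hyperbolic 3--manifold determine its commensurability class?
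\end{question}

\begin{question}\label{q2}
Do the isometry classes of these surfaces, counted with multiplicity, determine its volume?
\end{question}

We first fix terminology. Let $M=\HH^3/\Gamma$ be an orientable hyperbolic 3--manifold of finite volume. A \emph{surface of $M$} is a $\Gamma$--orbit of cooriented planes $P\subset\HH^3$ whose stabilizer $\Gamma_P$ is a lattice in $\Isom^+(P)$. The groups $\Gamma_P$ are maximal Fuchsian subgroups, so covers of surfaces are not counted again. Let $\ell_X(M)$ be the number of surfaces of $M$ with $P/\Gamma_P$ isometric to $X$. The function $X\mapsto\ell_X(M)$ is the \emph{geometric genus spectrum}. Knowing it is the same as knowing the number of primitive totally geodesic isometric immersions $X\to M$, which is $\frac12|\Isom(X)|\,\ell_X(M)$. The \emph{area spectrum} of $M$ is the multiset of areas of its surfaces, and the \emph{area set} is the underlying set.

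Our first result uses neither hyperbolic structures nor multiplicities.

\begin{theorem}\label{field}
Let $M_1$ be an arithmetic hyperbolic 3--manifold containing a totally geodesic surface, and let $M_2$ be a finite volume hyperbolic 3--manifold with the same area set. Then $M_2$ is arithmetic and has the same invariant trace field as $M_1$. There are only finitely many possibilities for the commensurability class of $M_2$, and if both manifolds are noncompact then they are commensurable.
\end{theorem}

A noncompact arithmetic manifold contains a noncompact surface. Hence the set of topological types of its surfaces determines its commensurability class among all finite volume hyperbolic 3--manifolds. With multiplicities we also obtain information on the quaternion algebra.

\begin{theorem}\label{algebra}
Suppose in addition that $M_1$ and $M_2$ have the same area spectrum. Then, for each rational prime $p$, their invariant quaternion algebras are ramified at the same number of places above $p$. If the invariant trace field is imaginary quadratic, then $M_1$ and $M_2$ are commensurable.
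\end{theorem}

The last assertion fails for every other field that can occur.

\begin{theorem}\label{examples}
Let $k$ be a number field with exactly one complex place that is quadratic over a totally real field $L\neq\QQ$. There are arbitrarily large finite families of pairwise incommensurable closed arithmetic hyperbolic 3--manifolds with invariant trace field $k$ that contain totally geodesic surfaces and have, for every $g$, the same number of surfaces of genus $g$.
\end{theorem}

Thus, with multiplicities, the answer to Question \ref{q1} is positive for all manifolds with a given trace field exactly when that field is imaginary quadratic. The answer to Question \ref{q2} is always positive.

\begin{theorem}\label{volume}
Let $M_1$ be an arithmetic hyperbolic 3--manifold containing a totally geodesic surface, let $M_2$ be a finite volume hyperbolic 3--manifold, and let $\lambda>0$. If $\ell_X(M_1)=\lambda\,\ell_X(M_2)$ for all $X$, then $\vol(M_1)=\lambda\vol(M_2)$. In particular, the geometric genus spectrum of $M_1$ determines its volume.
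\end{theorem}

The groups are not assumed to be congruence groups, and most of the proof of Theorem \ref{volume} deals with the possibility that they are not. One can also count surfaces without their coorientations. This does not affect Theorems \ref{field}--\ref{examples}; for Theorem \ref{volume} see Section \ref{final}.

The closest earlier work on Question \ref{q1} is that of Linowitz, McReynolds and Miller \cite{LMM}, who introduced the area set. They showed that any finite part of the area set of an arithmetic orbifold occurs in infinitely many commensurability classes, and they expected that the whole set does not in general determine the class. Theorem \ref{examples} confirms this expectation, even with multiplicities, while Theorem \ref{field} shows that the ambiguity is finite. Exact area formulas for particular Bianchi groups are in \cite{MR1}, \cite{Ju} and \cite{Lee}; Proposition \ref{coarse} is a coarse version valid for all arithmetic groups. The arithmeticity of $M_2$ above is not new. It follows from the theorem of Bader, Fisher, Miller and Stover \cite{BFMS} (see also Margulis and Mohammadi \cite{MM}) that a finite volume hyperbolic 3--manifold with infinitely many surfaces is arithmetic.

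\section{Preliminaries}

Here we parameterize the surfaces of an arithmetic manifold and compute their areas. The discussion applies to orbifolds as well. Our reference for arithmetic Kleinian groups is \cite{MR}.

\medskip
\noindent\textbf{Notation:} $R_L$ is the ring of integers of a number field $L$. For a prime $\p$ of $L$, a subscript $\p$ denotes completion, $R_\p$ is the ring of integers of $L_\p$, and $q_\p$ is the norm of $\p$. A superscript $1$ denotes the elements of reduced norm one.

\subsection{}

Let $\Gamma$ be an arithmetic Kleinian group containing a non-elementary Fuchsian subgroup, with invariant trace field $k$ and invariant quaternion algebra $A$. Then $k=L(\sqrt\delta)$ with $L=k\cap\mathbf R$ totally real, and $A=B\otimes_Lk$ for a quaternion algebra $B/L$ ramified at all real places except the identity \cite[\S 9.5]{MR}. The finite places ramified in $A$ are those above a finite set $\RR$ of primes of $L$, each of which splits in $k$.

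Let $\sigma$ be the automorphism of $A$ that fixes $B$ and is nontrivial on $k$. Put $x^*=\sigma(\bar x)$, where the bar is quaternion conjugation, and
\[ V=\{x\in A: x^*=x\}=L\oplus\sqrt\delta\,B^0, \]
where $B^0$ is the trace zero subspace. The reduced norm $Q$ is a quadratic form on $V$ of determinant $\delta$. It has signature $(3,1)$ at the identity, is positive definite at the other real places, and is anisotropic at a prime $\p$ exactly when $\p\in\RR$.

Let $G$ be the $L$--group with $G(L)=A^1$. It acts on $(V,Q)$ as the spin group, by $g\cdot x=gxg^*$. If $Q(v)\ne0$, then $\sigma_v(x)=v\sigma(x)v^{-1}$ is an involution of $A$ whose fixed ring is a quaternion algebra $B_v$ over $L$. The stabilizer $H_v$ of $v$ in $G$ is the norm one group of $B_v$.

Call $v$ \emph{positive} if $Q(v)$ is totally positive. In the hyperboloid model, the cooriented planes with lattice stabilizer are the planes $v^\perp$ with $v\in V$ positive, and $v$ is determined up to a scalar that is positive at the identity. We identify $\Isom(\HH^3)$ with $\Aut_{\mathbf R}(M_2(\mathbf C))$. The commensurator of $\Gamma$ is then $\Aut_L(A)$. Strong approximation holds for $G$, and for $H_v$ when $v$ is positive.

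\subsection{}

Fix a maximal order $\OO_B$ of $B$ and put $\OO=\OO_B\otimes R_k$. A prime of $L$ is \emph{good} if $2$ and $\delta$ are units there and $B$ is unramified there. Primitivity of vectors refers to the lattice $V\cap\OO$. For $v\in V_\p$ with $Q(v)\neq0$, let $n_\p(v)=\ord_\p Q(v')$, where $v'$ is a primitive multiple of $v$. For $v\in V$ put $\dd(v)=\prod\p^{n_\p(v)}$.

Let $\chi(\p)$ be $1$, $-1$ or $0$ according as $\p$ is split, inert or ramified in $k$. Define a multiplicative function on ideals by
\[ \psi(\p^n)=q_\p^{\,n-1}\bigl(q_\p+\chi(\p)\bigr)\qquad(n\geq1). \]

Let $K=\prod K_\p$, where $K_\p$ is an open subgroup of $\OO_\p^1$, equal to it for almost all $\p$. Put $\Gamma_K=A^1\cap K$. For $v\in V_\p$ with $Q(v)\neq 0$ set
\[ \alpha_\p(v)=\varepsilon\,\frac{\mu(\mathcal M^1)}{\mu(K_\p\cap H_v(L_\p))}. \]
Here $\mu$ is a Haar measure on $H_v(L_\p)$, $\mathcal M$ is a maximal order of the local algebra $B_v$, and $\varepsilon$ is $q_\p-1$ if that algebra is ramified and $1$ otherwise. By the area formula for maximal orders \cite[\S 11.1]{MR} and strong approximation, the surface of $\HH^3/\Gamma_K$ defined by a positive $v$ has area
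\begin{equation}\label{area}
2\pi c\prod_\p\alpha_\p(v),
\end{equation}
where $c$ is a positive rational number depending only on $L$ and on whether $-1\in K$.

\begin{lemma}\label{local}
\textup{(a)} Let $\p$ be good and $K_\p=\OO_\p^1$. For each nonzero $d\in R_\p$, the primitive vectors of norm $d$ form exactly one $K_\p$--orbit. Moreover $\alpha_\p(v)=\psi(\p^{n_\p(v)})$.

\textup{(b)} For any $\p$ and $K_\p$, the number of $K_\p$--orbits of primitive vectors of norm $d\neq0$ is bounded independently of $d$, and $\alpha_\p(v)q_\p^{-n_\p(v)}$ takes finitely many values.
\end{lemma}

\begin{proof}
Write $q=q_\p$ and $n=\ord_\p d$.

(a) If $\p$ splits, the action is that of $\SL(2,R_\p)^2$ on $2\times2$ matrices by left and right multiplication, and $Q=\det$. A primitive matrix of determinant $d$ is equivalent to $\mathrm{diag}(1,d)$. Then $B_v\cap\OO_\p$ is an Eichler order of level $\p^n$, which gives the formula.

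If $\p$ is inert, right multiplication by $\sqrt\delta\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ identifies $V_\p$ with the Hermitian matrices over $k_\p$, with the usual action. A primitive Hermitian form represents $1$, so a primitive vector of norm $d$ is equivalent to $\mathrm{diag}(1,\delta d)$. For this vector
\begin{equation}\label{order}
B_v\cap\OO_\p=\left\{\begin{pmatrix}a&b\\-\delta d\,\sigma(b)&\sigma(a)\end{pmatrix}: a,b\in (R_k)_\p\right\}.
\end{equation}
This order is isomorphic to $M_2(R_\p)$ if $n=0$, and is the maximal order of the division algebra if $n=1$. For $n=2j$ or $2j+1$ with $j\geq1$, it is isomorphic to the suborder $b\equiv0\bmod\p^j$ of the first or the second of these. The index of the norm one groups is $q^{2j-1}(q-1)$ or $q^{2j}$ respectively, as required.

(b) For every $x\neq0$, isotropic or not, $\mathrm{Lie}(G)x=x^\perp=\ker dQ_x$. So $(g,x)\mapsto(x,g\cdot x)$ is a submersion to the manifold of pairs of nonzero vectors of equal norm. The set of primitive vectors is compact. Hence there is a $j$ such that primitive vectors that have equal norm and are congruent modulo $\p^j$ lie in one $K_\p$--orbit. This bounds the number of orbits by $q^{4j}$.

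Each orbit is a union of at most $q^{4j}$ sets $\{y\equiv x\bmod\p^j,\ Q(y)=d\}$. If $j$ is large, such a set has measure $q^{-3j}/\|dQ_x\|$ for the invariant form $dy/dQ$. Thus $\vol(K_\p\cdot v)$ takes finitely many values for primitive $v$. Dividing a fixed Haar measure on $G(L_\p)$ by $|dy/dQ|$ gives a Haar measure $\mu_v$ on $H_v(L_\p)$ with
\[ \mu_v(K_\p\cap H_v(L_\p))=\vol(K_\p)/\vol(K_\p\cdot v). \]
The measure $|Q(v)|_\p\,\mu_v$ is unchanged by scaling $v$ and is equivariant under $G(L_\p)$, which has finitely many orbits on anisotropic lines. So $|Q(v)|_\p\,\mu_v(\mathcal M^1)$ takes finitely many values, and the last assertion follows.
\end{proof}

\subsection{}

Let $L^+$ be the group of totally positive elements of $L$, let $\Af$ be the finite adeles of $L$, and let $V_d$ be the quadric $Q=d$.

\begin{lemma}\label{global}
The surfaces of $\HH^3/\Gamma_K$ correspond bijectively to the pairs $(d,\xi)$, where $d$ runs over representatives of $L^+/L^{\times2}$ and $\xi\in K\backslash V_d(\Af)$. The surface $(d,\xi)$ has area $2\pi c\prod\alpha_\p(\xi_\p)$.
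\end{lemma}

\begin{proof}
The surfaces are parameterized by the disjoint union of the sets $\Gamma_K\backslash V_d(L)$, and these are nonempty by Hasse--Minkowski.

We claim that $G(L)$ is transitive on $V_d(L)$. If $Q(v')=Q(v)$, then $z=v'v^{-1}$ satisfies $z\sigma_v(z)=1$. By Hilbert's Theorem 90, $z=a\sigma_v(a)^{-1}$ with $a\in A^\times$. The reduced norm of $a$ lies in $L$ and is positive at the real places ramified in $B_v$, so it is a reduced norm from $B_v$. We may therefore take $a\in A^1$, and then $a\cdot v=v'$.

The same argument works over each $L_\p$. With Lemma \ref{local}(a), it shows that $G(\Af)$ is transitive on $V_d(\Af)$. The map $\Gamma_K\backslash V_d(L)\to K\backslash V_d(\Af)$ is now surjective by strong approximation for $G$, and injective by strong approximation for $H_v$. The area is given by (\ref{area}).
\end{proof}

Call two multisets of positive rational numbers \emph{comparable} if there is a relation between their members with the following properties. Each member of either is related to at least one, and to a uniformly bounded number, of members of the other; and the ratios of related members form a finite set. Comparability is an equivalence relation.

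\begin{proposition}\label{coarse}
The area spectrum of $\HH^3/\Gamma$, divided by $2\pi$, is comparable to the multiset of values $\psi(\mathfrak a)$, where $\mathfrak a$ runs over the nonzero ideals of $R_L$ prime to $\RR$.
\end{proposition}

\begin{proof}
Relating each surface to its lifts shows that passing to a finite cover gives a comparable spectrum. So we may take $\Gamma=\OO^1$. By (\ref{area}) and Lemma \ref{local}, the ratio of the area of the surface $v$ to $2\pi\psi(\dd(v))$ takes finitely many rational values. We make three observations.

First, $n_\p(v)$ is bounded for $\p\in\RR$, because $V_\p$ is anisotropic.

Second, the number of surfaces with a given $\dd(v)$ is uniformly bounded. Indeed, scale $v$ so that its content ideal $\mathfrak c$ lies in a fixed set of ideal class representatives. As $Q(v)$ generates $\mathfrak c^2\dd(v)$, there are boundedly many choices for $Q(v)$ modulo squares of units. Now apply Lemmas \ref{local} and \ref{global}.

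Third, there is a finite set $\mathcal B$ of fractional ideals such that for each $\mathfrak a$ prime to $\RR$, some surface has $\dd(v)\mathfrak a^{-1}\in\mathcal B$. To see this, choose $d\in L^+$ generating $\mathfrak{ab}$, where $\mathfrak b$ comes from a fixed set of integral representatives, prime to $\RR$, of the narrow class group. At good primes let $\xi_\p$ be primitive of norm $d$. At the remaining primes outside $\RR$ let $\xi_\p=e+de'$, for a fixed pair with $Q(ae+be')=ab$. At primes of $\RR$ take any $\xi_\p$ of norm $d$. Lemma \ref{global} provides the surface.

Enlarge $\mathcal B$ to contain the $\RR$--parts of all the $\dd(v)$, and relate $v$ to $\mathfrak a$ when $\dd(v)\mathfrak a^{-1}\in\mathcal B$. For related pairs $\psi(\dd(v))/\psi(\mathfrak a)$ takes finitely many values, so this relation has the required properties.
\end{proof}

\section{Trace field rigidity: Theorem \ref{field}}

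By Proposition \ref{coarse}, we must recover $k$ from the range of $\psi$, known only up to finitely many factors. We use primes $p$ for which a power of $p+1$ has no unexpected divisors of the form $q\pm1$. Lower and upper bound sieves are combined in a similar way in Ford's work on Euler's function \cite{Fo}.

\begin{lemma}\label{sieve}
Let $\mathcal P$ be the set of unramified primes with a given Frobenius class in a finite Galois extension of $\QQ$, and let $a,m$ be positive integers. There are a positive integer $b$ and infinitely many $p\in\mathcal P$ such that, with $Y=mb^a+1$:
\begin{itemize}
\item[(i)] $p+1=bn$, where $n$ has no prime factor $\leq Y$;
\item[(ii)] if $q>Y$ is a prime power, $\epsilon=\pm1$, and $q+\epsilon$ divides $m(p+1)^a$, then $q=p$ and $\epsilon=1$.
\end{itemize}
\end{lemma}

We prove the lemma after deducing the theorem.

\subsection{Proof of Theorem \ref{field}}

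The area set of $M_1$ is infinite, so $M_2$ is arithmetic by \cite{BFMS}. Attach a subscript $i$ to the objects associated with $M_i$, and let $\Omega\subset\mathbf C$ be a finite Galois extension of $\QQ$ containing $k_1$ and $k_2$. For $p$ unramified in $\Omega$, let $a_i(p)$ be the number of primes of $L_i$ of norm $p$ that split in $k_i$. Then $2a_i(p)$ is the trace of Frobenius in the permutation representation $\rho_i$ of $\Gal(\Omega/\QQ)$ on the embeddings of $k_i$.

Suppose $\rho_1\not\cong\rho_2$. After interchanging indices if necessary, $a=a_1(p)>a_2(p)$ for all $p$ in some Frobenius class $\mathcal P$. For large $p\in\mathcal P$, the product $\mathfrak a$ of the $a$ primes counted by $a_1(p)$ has $\psi_1(\mathfrak a)=(p+1)^a$. Apply Proposition \ref{coarse} to both manifolds. We obtain an integer $m$, independent of $p$, and an ideal $\mathfrak b$ of $L_2$ with
\begin{equation}\label{divides}
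\psi_2(\mathfrak b)\mid m(p+1)^a,\qquad \psi_2(\mathfrak b)\geq (p+1)^a/m .
\end{equation}
We may assume that $m$ exceeds the norm of every prime ramified in $k_2/L_2$.

Take a large $p$ as in Lemma \ref{sieve}. By (i), the primes of norm at most $Y$ occur in $\mathfrak b$ with bounded exponents. By (ii), every other prime factor of $\mathfrak b$ has norm $p$ and splits in $k_2$. Its exponent is one, since $p\nmid m(p+1)^a$. Hence $\psi_2(\mathfrak b)\ll(p+1)^{a-1}$, contradicting (\ref{divides}).

So $\rho_1\cong\rho_2$. Fields with one complex place are determined by this representation \cite{CHLR}, and here this can be seen directly. The $(-1)$--eigenspace of complex conjugation in $\rho_i$ is spanned by the difference of the two nonreal embeddings. Since $k_i$ is stable under conjugation, the stabilizer of this vector is $\Gal(\Omega/k_i)$. Thus $k_1=k_2=k$.

There are finitely many conjugacy classes of arithmetic Fuchsian groups of given coarea \cite{Bo}, and the algebra $B_v$ of any one surface of $M_2$ determines $A_2=B_v\otimes_Lk$. This leaves finitely many commensurability classes \cite[Theorem 8.4.1]{MR}. If both manifolds are noncompact, both algebras are $M_2(k)$. \qed

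\subsection{Proof of Lemma \ref{sieve}}

Let $\Delta$ be the absolute value of the discriminant of the extension. Fix an odd $p_0\in\mathcal P$ and put $b=p_0+1$. We use only the primes $p\in\mathcal P$ with $p\equiv p_0\bmod b^2\Delta$. They form a nonempty Chebotarev set, and for them $n=(p+1)/b$ is an integer prime to $b\Delta$.

By Murty and Murty \cite{Mu}, this set satisfies the Bombieri--Vinogradov theorem, with some positive level of distribution, for moduli prime to $b\Delta$. The fundamental lemma of the sieve \cite[Ch.~6]{FI} then gives an $\eta>0$ such that, for large $x$, there are
\begin{equation}\label{lower}
\gg x/\log^2x
\end{equation}
of these primes in $(x,2x]$ for which $n=r_1\cdots r_s$ with all $r_i$ prime and greater than $x^\eta$. They satisfy (i), and $s$ is bounded.

Suppose that such a $p$ fails (ii). Then $q+\epsilon=c\prod r_i^{e_i}$, where $c$ is a positive divisor of $mb^a$, $0\leq e_i\leq a$, and some $e_i$ is nonzero. There are boundedly many choices of $(s,c,(e_i),\epsilon)$. Fix one, and put
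\[ F_1=bt_1\cdots t_s-1,\qquad F_2=c\,t_1^{e_1}\cdots t_s^{e_s}-\epsilon . \]
The polynomial $F_1$ is irreducible, and $F_2$ is nonconstant, squarefree and prime to each $t_i$. If $F_2$ were a scalar multiple of $F_1$, comparing coefficients would give $\epsilon=1$ and $F_2=F_1$, so that $q=p$. Therefore $t_1\cdots t_sF_1F_2$ has at least $s+2$ distinct irreducible factors over $\QQ$. Let $\omega(l)$ be its number of zeros in $\mathbf F_l^s$. The Lang--Weil estimate and the prime ideal theorem give
\[ \sum_{l\leq z}\omega(l)l^{-s}\geq(s+2)\log\log z-O(1), \]
where $l$ runs over primes.

The tuples $(r_i)$ lie in $O(\log^{s-1}x)$ dyadic boxes, each with $O(x)$ integer points and all sides $\gg x^\eta$. Let $z=x^{\eta'}$, with $\eta'>0$ sufficiently small compared with $\eta$. By the upper bound sieve, each box contains $O(x/\log^{s+2}x)$ points at which $t_1\cdots t_sF_1F_2$ has no prime factor $\leq z$. This accounts for all our tuples except those for which $q$ is a power of a prime $\leq z$. There are $O(z\log x)$ such values of $q$, and each is taken by $F_2$ at $O(x^{1-\eta})$ points of a box.

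So (ii) fails for only $O(x/\log^3x)$ of the primes counted in (\ref{lower}). \qed

\section{Using multiplicities: Theorems \ref{algebra} and \ref{examples}}

\subsection{Counting ramified places: Proof of Theorem \ref{algebra}}

By Theorem \ref{field}, the two manifolds have the same $k$, $L$ and $\psi$. Fix a rational prime $p$. For $\frac12\leq t<1$, let $f_t$ be the homomorphism $\QQ_{>0}\to\mathbf R_{>0}$ with $f_t(p)=t$ and $f_t(l)=l^{-2}$ for all primes $l\neq p$. Then
\[ Z_i(t):=\sum_{\mathfrak a\text{ prime to }\RR_i}f_t(\psi(\mathfrak a))=\prod_{\p\notin\RR_i}E_\p(t),\qquad
E_\p(t)=1+\frac{f_t(q_\p+\chi(\p))}{1-f_t(q_\p)} . \]
The product converges, because $\sum_{n\geq1}f_t(n)<\infty$ and each integer equals $q_\p+\chi(\p)$ for at most $3[L:\QQ]$ primes $\p$.

On a fixed finite set, $f_t$ is bounded above and away from zero uniformly in $t$. By Proposition \ref{coarse}, $Z_i(t)$ is therefore within a constant factor of $\sum f_t(\mathrm{area}/2\pi)$, summed over the surfaces of $M_i$. This sum does not depend on $i$, so
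\[ \frac{Z_2(t)}{Z_1(t)}=\prod_{\p\in\RR_1}E_\p(t)\Big/\prod_{\p\in\RR_2}E_\p(t) \]
is bounded above and away from zero as $t\to1$. The factor $E_\p$ has a simple pole at $t=1$ if $\p\mid p$, and a finite positive limit otherwise. Hence $\RR_1$ and $\RR_2$ contain the same number of primes above $p$. If $L=\QQ$, then $\RR_1=\RR_2$, so $A_1\cong A_2$ and the manifolds are commensurable. \qed

\subsection{Exchanging primes: Proof of Theorem \ref{examples}}

Fix a quaternion algebra $B/L$ ramified at every real place except the one below the complex place of $k$. Let $S$ consist of the primes that are not good, together with one good prime $\mathfrak l$. Let $r>0$ be even. Choose large rational primes $p_1,\dots,p_r$ that split completely in $k$ and in a narrow ray class field of $L$ whose modulus is highly divisible by the primes of $S$. Each $\p\mid p_i$ then has a totally positive generator $\varpi_\p$ that is a square at every prime of $S$.

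Let $\mathcal T$ be a set consisting of one prime of $L$ above each $p_i$. Let $B_{\mathcal T}$ be the quaternion algebra ramified at $\mathcal T$ and at the places ramified in $B$. Away from $\mathcal T$, identify the completions of $B_{\mathcal T}$ and of a maximal order in it with those of $B$. Form $\Gamma_K$ using $B_{\mathcal T}$, with $K_\p=\OO_\p^1$ for $\p\neq\mathfrak l$ and with $K_{\mathfrak l}$ a fixed torsion-free principal congruence subgroup. The quotient $M_{\mathcal T}$ is a manifold, and it is closed since $L\neq\QQ$. The algebras $B_{\mathcal T}\otimes k$ have distinct ramification sets, each stable under complex conjugation. So these $[L:\QQ]^r$ manifolds are pairwise incommensurable.

It suffices to compare the area spectra when $\mathcal T'$ is obtained from $\mathcal T$ by replacing one prime $\p$ with another prime $\p'$ above the same $p_i$. By Lemma \ref{global}, the area spectrum of $M_{\mathcal T}$ is the union over $d\in L^+/L^{\times2}$ of $2\pi c$ times the restricted product of the multisets
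\[ Z^{\mathcal T}_\q(d)=\{\alpha_\q(\xi):\xi\in K_\q\backslash V_d(L_\q)\}. \]
Each of these depends only on the local square class of $d$, and there are three cases.
\begin{itemize}
\item If $\q\in S$, it does not depend on $\mathcal T$.
\item If $\q\in\mathcal T$, then $K_\q=G(L_\q)$ is transitive, and it is $\{q_\q-1\}$.
\item Otherwise it is $\{\psi(\q^n):n\geq0,\ n\equiv\ord_\q d\bmod2\}$, by Lemma \ref{local}(a).
\end{itemize}
Consider the involution
\[ d\longmapsto d'=d\,(\varpi_\p\varpi_{\p'})^{\ord_\p d+\ord_{\p'}d} \]
of $L^+/L^{\times2}$. It exchanges the parities of the valuations at $\p$ and $\p'$, and it preserves all other valuations and the square classes at $S$. The primes $\p$ and $\p'$ have the same norm and both split in $k$. Therefore
\[ Z^{\mathcal T}_\p(d)=Z^{\mathcal T'}_{\p'}(d'),\qquad Z^{\mathcal T}_{\p'}(d)=Z^{\mathcal T'}_{\p}(d'),\qquad Z^{\mathcal T}_\q(d)=Z^{\mathcal T'}_\q(d')\quad(\q\neq\p,\p'). \]
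So the area spectra agree. All the surfaces are closed and orientable, so their areas determine their genera. \qed

\section{Recovering the volume: Theorem \ref{volume}}

By \cite{BFMS} and \cite[Theorem 1.1]{McR}, the manifolds $M_i=\HH^3/\Gamma_i$ are arithmetic and commensurable. We may thus assume that $\Gamma_1$ and $\Gamma_2$ lie in $\Aut_L(A)$ and are commensurable with the image of $\OO^1$. Let $\wt\Gamma_i$ be the preimage of $\Gamma_i$ in $A^1$.

We will construct a function $f$ on a completion of $A^1$ such that $f(1)$ is a positive multiple of $\vol(M_1)-\lambda\vol(M_2)$. The hypothesis on surfaces forces many orbital integrals of $f$ to vanish, and these suffice to show that $f(1)=0$.

\subsection{The congruence kernel}

Let $\wh G$ be the completion of $A^1$ for the topology in which the arithmetic subgroups form a basis of neighborhoods of $1$. A hat over a subgroup denotes its closure in $\wh G$. There is an exact sequence
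\[ 1\to C\to\wh G\xrightarrow{\ \pi\ }G(\Af)\to1 \]
with $C$ profinite, and $\Aut_L(A)$ acts on it. Let $D$ be the closure of $[\wh G,C]$. For a finite place $w$ of $k$ put $G_w=A_w^1$. For a finite set $T$ of such places, write $G(\Af)=G_T\times G^T$ with $G_T=\prod_{w\in T}G_w$.

We need two results of Prasad and Rapinchuk.
\begin{itemize}
\item[(C1)] $C/D$ is finite. This comes from the finiteness of the metaplectic kernel; see \cite[Theorem 2.7]{PR1} and \cite[\S\S 3.3--3.6]{PR2}.
\item[(C2)] Suppose that $T$ contains the finite places ramified in $A$, and let $K_T<G_T$ be compact and open. Then every finite index subgroup of $A^1\cap K_T$ contains $A^1\cap K_T'$ for some open subgroup $K_T'<K_T$. See \cite[\S 9]{PR1} or \cite[Theorem 4.3]{PR3}. The Margulis--Platonov conjecture, assumed there, is known for $A^1$ \cite[\S 3.5]{PR2}.
\end{itemize}
The commutator argument in the next proof is of the kind used in \cite[\S 2]{PR3}.

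\begin{lemma}\label{normalizer}
Let $N$ be a proper open subgroup of $D$, and $U_N$ its normalizer in $\wh G$. Then $U_N$ is open, and $\pi(U_N)\cap G_w=\OO_w^1$ for infinitely many $w$.
\end{lemma}

\begin{proof}
The group $U_N$ is the stabilizer of a compact open subset of the compact group $D$, so it is open. For almost all $w$, the group $\OO_w^1$ is contained in $\pi(U_N)$ and is a maximal subgroup of $G_w$. If the lemma fails, then $\pi(U_N)\supset G^T$ for some $T$ as in (C2).

Put $P=\pi^{-1}(G^T)$ and $P^+=\pi^{-1}(K_T\times G^T)$, with $K_T$ compact and open. By (C2) and the density of $A^1$, every continuous homomorphism from $P^+$ to a profinite group is trivial on $P$. The group $G^T$ is topologically perfect, so $P^+/\overline{[P,P]}$ is compact and hence profinite. It follows that $P$ is topologically perfect.

Let $N'$ be the intersection of the $C$--conjugates of $N$. It is open in $C$ by (C1). It is normalized by $CU_N$, and so by $P^+$ if $K_T$ is small. Hence $P$ acts trivially on the finite group $C/N'$, which is in particular abelian. For $g\in\pi^{-1}(G_T)$, the map $x\mapsto[g,x]N'$ is therefore a continuous homomorphism $P\to C/N'$. It must be trivial. Thus $\pi^{-1}(G_T)$ also acts trivially on $C/N'$. This gives $D\subset N'\subset N$, a contradiction.
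\end{proof}

\subsection{Fixed points and orbital integrals}

Choose $e\geq1$ such that $\gamma^e\in\wt\Gamma_1\cap\wt\Gamma_2$ for all $\gamma\in\OO^1$. Choose a finite set $S$ of primes of $L$ containing those that are not good, those dividing $e$, and a prime $\p_0$ inert in $k$. Take $S$ so large that both $\Gamma_i$ lie in the stabilizer $\NN<\Aut_L(A)$ of $\OO_S=\OO[1/S]$.

Put $\Lambda=\OO_S^1$. It is the preimage of $\NN$ in $A^1$. Its image $\overline\Lambda$ is normal in $\NN$, and has finite index by the class number and $S$--unit theorems. The open subgroup $\wh\Lambda$ of $\wh G$ is unimodular and contains $C$.

Call $x\in\wh\Lambda$ \emph{$S$--elliptic} if $(\tr\pi(x)_w)^2-4$ is a nonsquare in $k_w$ for every $w$ above $S$. This is an open condition. For $S$--elliptic $h\in\Lambda$ put
\[ \Theta_i(h)=\#\{g\in\Gamma_i\backslash\NN: g(h)\in\wt\Gamma_i\}. \]

Normalize Haar measure $\mu$ on $\wh\Lambda$ so that $\mu(\wh\Delta)=1/\vol(\HH^3/\Delta)$ for arithmetic subgroups $\Delta$ containing $-1$. Let $\omega$ run over representatives of $\Gamma_i\backslash\NN/\overline\Lambda$, put $\Delta_\omega=\omega^{-1}(\wt\Gamma_i)$, and define
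\[ f_i=\sum_\omega \mu(\wh\Delta_\omega)^{-1}\,\mathbf 1_{\wh\Delta_\omega}. \]
The set $\Gamma_i\backslash\NN$ is the disjoint union of the sets $\Delta_\omega\backslash\Lambda=\wh\Delta_\omega\backslash\wh\Lambda$. There are $[\NN:\Gamma_i\overline\Lambda]$ of them, and each $\Delta_\omega$ has covolume $[\Gamma_i\overline\Lambda:\overline\Lambda]\vol(M_i)$. Therefore
\begin{equation}\label{orbital}
\Theta_i(h)=\int_{\wh\Lambda}f_i(ghg^{-1})\,dg,\qquad f_i(1)=[\NN:\overline\Lambda]\vol(M_i).
\end{equation}

Put $f=f_1-\lambda f_2$ and $I(x)=\int_{\wh\Lambda}f(gxg^{-1})\,dg$. At the places above $S$, an $S$--elliptic element is regular semisimple with compact centralizer. So, as $x$ ranges over a compact set of $S$--elliptic elements, the integrands above are supported in a fixed compact set. In particular $\Theta_i(h)$ is finite and $I$ is locally constant on the $S$--elliptic set.

Let $H$ be the stabilizer of $1\in V$, so that $H(L)=B^1$, and let $\wh H$ be the closure of $B^1$ in $\wh G$. By strong approximation, $\pi$ maps open subgroups of $\wh H$ onto open subgroups of $H(\Af)$.

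\begin{proposition}\label{vanish}
If $x\in\wh H\cap\wh\Lambda$ is $S$--elliptic, then $I(xc)=0$ for all $c\in D$.
\end{proposition}

Granting this for now, we prove the theorem.

\subsection{Proof of Theorem \ref{volume}}

By (\ref{orbital}) we must show that $f(1)=0$. We reduce this to a statement about the groups $\SL(2,k_w)$.

\smallskip
\noindent\emph{Step 1: decomposing along $D$.} For an open normal subgroup $N$ of $D$, let $e_N=\sum(\dim\rho)\tr\rho$, summed over the irreducible representations $\rho$ of $D$ with kernel exactly $N$. Put $f_N(x)=\int_Df(xc)e_N(c)\,dc$, using probability Haar measure. Since $f$ is locally constant with compact support, only finitely many $f_N$ are nonzero, and $f=\sum_Nf_N$.

Fix $N$ and let $U$ be its normalizer in $\wh\Lambda$, an open subgroup. Choose coset representatives and put
\[ \phi(x)=\sum_{g\in\wh\Lambda/U}f_{gNg^{-1}}(gxg^{-1}). \]
This is a finite sum, and $\phi$ is locally constant, compactly supported and right $N$--invariant. The values $\phi(1)$, taken over the $\wh\Lambda$--conjugacy classes of subgroups $N$, add up to $f(1)$. So it suffices to show that $\phi(1)=0$. For $S$--elliptic $x\in\wh H\cap\wh\Lambda$, Proposition \ref{vanish} gives
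\begin{equation}\label{zero}
0=\int_DI(xc)e_N(c)\,dc=\int_{\wh\Lambda}f_{gNg^{-1}}(gxg^{-1})\,dg=\int_U\phi(gxg^{-1})\,dg .
\end{equation}

\smallskip
\noindent\emph{Step 2: descending to $\pi(U)$.} By (C1), $J=(U\cap C)/N$ is a finite normal subgroup of $U/N$. Put $m_0=|\Aut J|$ and $m=m_0|J|$. If $y\in U/N$ and $c\in J$, then $(yc)^{m_0}=y^{m_0}c'$ with $c'\in J$, and $y^{m_0}$ centralizes $J$. Hence $(yc)^m=y^m$. So
\[ \phi^\sharp(\pi(y))=\phi(y^m)\qquad(y\in U) \]
is a well-defined locally constant function on $\pi(U)$, and $\phi^\sharp(1)=\phi(1)$.

For each $\p\in S$ choose $X_\p\in B_\p^0$ generating a quadratic field extension of $L_\p$ not isomorphic to $k\otimes L_\p$. Let $\nu$ be a positive integer divisible by all the primes in $S$. For large $n$, let $z_n\in H(\Af)$ have component $\exp(\nu^{2n}X_\p)$ at $\p\in S$ and $1$ elsewhere. Since $z_n\to1$, for large $n$ it has a lift $y_n\in\wh H\cap U$. The element $y_n^m$ is $S$--elliptic, so (\ref{zero}) yields
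\begin{equation}\label{zero2}
\int_{\pi(U)}\phi^\sharp(gz_ng^{-1})\,dg=0 .
\end{equation}

\smallskip
\noindent\emph{Step 3: the germ at the identity.} Let $T$ be the set of $w$ for which the projection of $\pi(U)$ to $G_w$ is unbounded. These places lie above $S$, and $G_w=\SL(2,k_w)$ for $w\in T$. An unbounded open subgroup of $\SL(2,k_w)$ is the whole group. So for $w\in T$ the open subgroup $\pi(U)\cap G_w$ is normal in $G_w$, and hence equals $G_w$. Thus $\pi(U)=G_T\times K'$ with $K'$ compact.

Let $\mathfrak n$ be the set of $Y\in\prod_{w\in T}\mathfrak{sl}_2(k_w)$ with every $|\det Y_w|$ at most a small fixed constant. It is open, closed and conjugation invariant. On it, $\exp Y_w=a+bY_w$, where $a$ and $b$ are units given by power series in $\det Y_w$. In particular $Y\mapsto\exp(mY)$ is proper. So $\phi^\sharp(\exp Y,\kappa)$ is locally constant and compactly supported on $\mathfrak n\times K'$, and is therefore independent of $\kappa$ for $\kappa$ near $1$. Put $\Phi(Y)=\phi^\sharp(\exp Y,1)$, extended by zero outside $\mathfrak n$. Writing $X=(X_w)_{w\in T}$, for large $n$ equation (\ref{zero2}) becomes
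\begin{equation}\label{zero3}
\int_{G_T}\Phi(\nu^{2n}gXg^{-1})\,dg=0 .
\end{equation}

Each $X_w$ is elliptic. The Shalika germ expansion \cite[Theorem 8.1]{HC} says that there is a constant $c_w$ such that, for every locally constant compactly supported $\Psi$ on $\mathfrak{sl}_2(k_w)$ and all large $n$,
\[ \int_{G_w}\Psi(\nu^{2n}gX_wg^{-1})\,dg=c_w\Psi(0)+c_w'(\Psi)\,|\nu|_w^{-2n}. \]
It is classical that $c_w\neq0$. Indeed, let $\Psi$ be the characteristic function of the integral matrices, and give a maximal compact subgroup volume one. The integral then counts the vertices of one type in a ball of the $(q+1)$--regular tree, centered at a vertex or at the midpoint of an edge. This is a geometric sum with constant term $-1/(q-1)$.

Now write $\Phi$ as a finite sum of product functions. The left side of (\ref{zero3}) equals $\Phi(0)\prod_{w\in T}c_w$ plus a linear combination of sequences $\beta^n$ with $\beta>1$. Hence $\phi(1)=\Phi(0)=0$. \qed

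\subsection{From surfaces to fixed points}

It remains to prove Proposition \ref{vanish}. The hypothesis on surfaces enters through the following lemma.

\begin{lemma}\label{marks}
Let $h\in\Lambda$ be $S$--elliptic. Suppose that $h$ fixes a positive vector $v$ such that the part of $\dd(v)$ prime to $S$ is a prime $\q$, inert in $k$, with $q_\q>2e$. Then $I(h)=0$.
\end{lemma}

\begin{proof}
Being $S$--elliptic, $h$ lies in a subgroup $\Delta<\Lambda$ defined by compact open subgroups at the places above $S$. Take representatives $g$ of the finitely many cosets counted by $\Theta_1(h)$ and $\Theta_2(h)$. Let $F$ be the intersection of $B_v^1\cap\Delta$ with all the corresponding groups $g^{-1}(\wt\Gamma_i)$. Then $F$ is an arithmetic subgroup of $B_v^1$ containing $h$.

Let $m_i$ be the number of cosets $g\in\Gamma_i\backslash\Isom(\HH^3)$ that conjugate the image of $F$ into $\Gamma_i$. An isometry between planes has a unique extension to $\HH^3$ respecting given coorientations. Sorting the cosets by the surface $g(v^\perp)$, we get
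\[ m_i=\sum_X\ell_X(M_i)\cdot\#\{\text{Riemannian coverings } v^\perp/F\to X\}. \]
So $m_1=\lambda m_2$, and it suffices to prove that $m_i=2\Theta_i(h)$.

We claim that exactly two maximal $R_k[1/S]$--orders of $A$ contain $F$, namely $\OO_S$ and $\sigma_v(\OO_S)$. The group $F$ contains the $e$th powers of the elements of $F_0=B_v^1\cap\Delta\cap\bigcap_gg^{-1}(\OO^1)$. Each $g^{-1}(\OO)$ agrees with $\OO$ outside $S$. By strong approximation, $F_0$ is therefore dense in $(B_v\cap\OO)_\p^1$ for every $\p\notin S$.

If $\p\neq\q$, then $(B_v\cap\OO)_\p\cong M_2(R_\p)$. Its unipotent elements are $e$th powers, and they generate $\OO_\p$ as an algebra over $(R_k)_\p$. At $\q$ we use the model (\ref{order}) with $\ord_\q d=1$. Since $q_\q+1>2e$, some $e$th power is diagonal with entries distinct modulo $\q$. Every element with $a\equiv1\bmod\q$ is an $e$th power, because $\q\nmid e$, and among these is one with $b$ a unit. These two elements generate an Eichler order of level $\q$ in $M_2(k_\q)$. That order lies in exactly two maximal orders. They are $\OO_\q$ and $\sigma_v(\OO_\q)=v\OO_\q v^{-1}\neq\OO_\q$, which proves the claim.

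Let $g$ be counted by $m_i$. It maps a finite index subgroup of $F$ into $A^1$. That subgroup spans $A$ over $k$, so $g\in\Aut_L(A)$ and $g(F)\subset\wt\Gamma_i\subset\OO_S$. By the claim, $g\in\NN\sqcup\NN\sigma_v$. As $\sigma_v$ fixes $F$ pointwise, the two parts contribute equally. For $g\in\NN$, the definition of $F$ shows that $g(F)\subset\wt\Gamma_i$ if and only if $g(h)\in\wt\Gamma_i$. Hence $m_i=2\Theta_i(h)$.
\end{proof}

\begin{lemma}\label{reversed}
Let $h\in\Lambda$ be $S$--elliptic of infinite order, and suppose that $\sigma_u(h)=h^{-1}$ for some $u\in V$ with $Q(u)\neq0$. Then the fixed space $W\subset V$ of $h$ is a totally positive definite 2--dimensional subspace orthogonal to $u$. If $W_\p\cap\OO_\p$ contains a vector of unit norm for every $\p\notin S$ dividing $\dd(u)$, then $I(h)=0$.
\end{lemma}

\begin{proof}
The trace $t$ of $h$ is fixed by $\sigma_u$, so it lies in $L$. Also $t^2\neq4$, and $h$ has infinite order and lies in an arithmetic group. So $h$ is a hyperbolic translation, and $W$ is 2--dimensional and totally positive definite. The relation $u\sigma(h)=h^{-1}u$ shows that $L[h]u\subset V$ and that $h$ acts on this subspace as left multiplication by $h^2$. Hence $W^\perp=L[h]u$, which has determinant $4-t^2$. It follows that $Q|_W$ is a multiple of the norm form of the field $E=L(\sqrt{\delta(t^2-4)})$. We identify $W$ with $E$.

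Suppose $\p\notin S$ and $\p\nmid\dd(u)$. The reduction of $W_\p\cap\OO_\p$ is a 2--dimensional subspace of the nondegenerate ternary space obtained by reducing $u^\perp$. It cannot be totally isotropic. Together with the hypothesis, this shows that $W_\p\cap\OO_\p$ contains a vector of unit norm for every $\p\notin S$.

Choose a finite set $S'\supset S$ outside which $W\cap\OO$ agrees with $R_E$ and $Q|_W$ is a unit times the norm form. For $\p\in S'\setminus S$ pick $v_\p\in W_\p\cap\OO_\p$ of unit norm. For $\p\in S$ pick anisotropic $v_\p\in W_\p$ so that the Hilbert symbols satisfy
\[ \prod_{\p\in S}(Q(v_\p),\delta)_\p=-1 . \]
This is possible because $t^2-4$ is a nonsquare at $\p_0$. Indeed, $E_{\p_0}\not\cong k_{\p_0}$, so the symbol at $\p_0$ takes both values.

By Dirichlet's theorem for ray classes of $E$, there is a $v\in E$, close to $v_\p$ at each $\p\in S'$, whose ideal outside $S'$ is a single prime of degree one and of arbitrarily large norm. The prime $\q$ of $L$ below it splits in $E$. So $v$ is primitive at $\q$, and $\q$ is the part of $\dd(v)$ prime to $S$. Since $Q(v)$ is totally positive, Hilbert reciprocity gives $(Q(v),\delta)_\q=-1$. Thus $\q$ is inert in $k$, and Lemma \ref{marks} applies.
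\end{proof}

\subsection{Proof of Proposition \ref{vanish}}

We approximate $xc$ by an element to which Lemma \ref{reversed} applies. Choose a compact open subgroup $\UU<\wh\Lambda$ such that $\UU xc\,\UU$ consists of $S$--elliptic elements and $I$ is constant on it. Choose an open normal subgroup $D_0$ of $D$ contained in $\UU$.

There are finitely many normal subgroups $N$ of $D$ with $D_0\subset N\subsetneq D$. For each of them, Lemma \ref{normalizer} gives a place $w=w_N$, above a prime $\p_N\notin S$, with
\[ \pi(U_N)\cap G_w=\OO_w^1,\qquad \OO_{\p_N}^1\subset\pi(U_N),\qquad (\OO_B)_{\p_N}^1\subset\pi(\wh H\cap\UU). \]
Here the last two conditions exclude only finitely many primes. By the third condition and the density of $B^1$ in $\wh H$, we can choose $h_0\in B^1\cap x\,\UU$ whose reduction at each $\p_N$ has distinct eigenvalues in the residue field. We also require that $\tr h_0$ is none of the finitely many traces of torsion elements of $A^1$.

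Take $j\in B^\times$ with $jh_0j^{-1}=h_0^{-1}$. The subspace $\sqrt\delta\,L[h_0]j$ of $V$ is isotropic at each $\p_N$. By weak approximation it contains a vector $u$ with $Q(u)\neq0$ and $\p_N\mid\dd(u)$ for every $N$. The involution $\tau=\sigma_u$ satisfies $\tau(h_0)=h_0^{-1}$. We claim that
\begin{equation}\label{mixing}
D_0\,\tau(D_0)=D .
\end{equation}
If not, then $N=D_0\tau(D_0)$ is one of the subgroups above. It is $\tau$--stable, and hence so is $\pi(U_N)$. Therefore $\pi(U_N)$ contains $\tau(\OO_{\p_N}^1)=u\OO_{\p_N}^1u^{-1}$. This forces $u\OO_w^1u^{-1}\subset\OO_w^1$ for $w=w_N$, so $u\in k_w^\times\OO_w^\times$. But $\p_N\mid\dd(u)$ says that a multiple of $u$ is primitive in $\OO_w$ and is not a unit. This contradiction proves (\ref{mixing}).

By (\ref{mixing}) there is a $g_0\in D_0\,(xcx^{-1})\cap\tau(D_0)$. Then $g_0h_0\tau(g_0)^{-1}$ lies in the open set $\UU xc\,\UU$, and its image in $G(\Af)$ is $h_0$. Take $g\in A^1$ close to $g_0$ and put
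\[ h=g\,h_0\,\tau(g)^{-1}. \]
Then $h\in\Lambda\cap\UU xc\,\UU$ and $\tau(h)=h^{-1}$. Moreover $h$ is as close as we wish to $h_0$ in $G(\Af)$, so it has infinite order.

Let $t=\tr h$, and let $\theta$ denote the action of $h$ on $V$. The orthogonal projection onto the fixed space $W$ of $h$ is
\[ \bigl(\theta^2-(t^2-2)\theta+1\bigr)/(4-t^2). \]
This expression is continuous in $h$, and for $h_0$ it fixes the vector $1$. So at each of the finitely many $\p\notin S$ dividing $\dd(u)$, the space $W_\p$ contains a vector close to $1$, which is integral of unit norm. Lemma \ref{reversed} now gives $I(xc)=I(h)=0$. \qed

\section{Final remarks and questions}\label{final}

\subsection{Arithmeticity}

Le and Palmer \cite{LP} found infinitely many pairwise incommensurable twist knot complements in which a thrice-punctured sphere is the only totally geodesic surface. Only finitely many hyperbolic 3--manifolds have a given volume. So Theorems \ref{field} and \ref{volume} both fail if neither manifold is assumed to be arithmetic.

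\subsection{One-sided surfaces}

One may count conjugacy classes of maximal Fuchsian subgroups instead of immersions, as is done in \cite[\S 4.3]{McR}. This amounts to forgetting coorientations. It halves the multiplicity of a two-sided surface and leaves that of a one-sided surface unchanged. Proposition \ref{coarse} is insensitive to this, and hence so are Theorems \ref{field} and \ref{algebra}. The manifolds of Theorem \ref{examples} have no one-sided surfaces, since an element congruent to $1$ modulo $\mathfrak l$ cannot send $v$ to $-v$.

Lemma \ref{marks}, on the other hand, is an exact count. For the other convention we therefore obtain Theorem \ref{volume} when neither manifold has a one-sided surface, but we have not proved it in general.

\subsection{Coarser data}

Theorem \ref{field} needs no multiplicities, but our argument for the quaternion algebra does.

\medskip
\noindent\textbf{Question.} \emph{Does the area set of a closed arithmetic hyperbolic 3--manifold with imaginary quadratic trace field, if nonempty, determine its commensurability class?}
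\medskip

Similarly, Lemma \ref{marks} uses the hyperbolic structures on the surfaces. The manifolds in each family of Theorem \ref{examples} have equal volume by Borel's formula \cite{Bo}, so they leave the following open.

\medskip
\noindent\textbf{Question.} \emph{Does the area spectrum of an arithmetic hyperbolic 3--manifold, if nonempty, determine its volume?}

\end{document}
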